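\documentclass[10pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\PRM}{\mathrm{PRM}}
\newcommand{\Nm}{\mathrm{Nm}}

\begin{document}

\title[The gap in Warning's second theorem]{On the gap in Warning's second theorem and a conjecture of Heath-Brown for zeros of polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A solvable system of polynomial equations of total degree $d$ in $n\ge d$ variables over $\Fq$ has at least $q^{n-d}$ solutions. Heath-Brown showed that for $n>d$ and $q\ge 4$ there are at least $2q^{n-d}$ unless the solutions form an affine subspace. We show that the factor $2$ is best possible for every odd prime $q$, but can be replaced by a factor of the order of $q$ whenever $q$ is not a prime. For even $q\ge4$ the best factor is shown to be $q-1$, and for the remaining $q$ it is determined up to a factor of about $2$. For homogeneous systems we find the sharp bound over every finite field. Applications to Reed--Muller codes are given, and a conjecture of Heath-Brown on the dimension of the set of solutions is proved in a stronger form.
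\end{abstract}

\maketitle

\section{Introduction}

How few solutions can a system of polynomial equations over the finite field $\Fq$ have, given that it has one? A first guess is that an equation of degree $j$ can be at most as restrictive as $j$ linear equations. It can certainly be that restrictive, since the norm form $\Nm_j$ of $\FF_{q^j}$ over $\Fq$ has degree $j$ and vanishes only at the origin of $\Fq^j$. To be precise, let $q=p^h$ with $p$ prime, let $f_1,\dots,f_r\in\Fq[x_1,\dots,x_n]$ be nonconstant, and put
\begin{equation}\label{setup}
d:=\sum_{i=1}^r\deg f_i,\qquad Z:=\{x\in\Fq^n: f_1(x)=\dots=f_r(x)=0\},\qquad N:=|Z|.
\end{equation}
We call $d$ the total degree of the system. The guess was confirmed in 1935 by Warning \cite{W}, whose second theorem states that
\begin{equation}\label{Warning}
N\ge q^{n-d}\quad\text{ if } n\ge d \text{ and } Z\ne\emptyset .
\end{equation}

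In the examples given by norm forms, $Z$ is an affine subspace. Let us say that $Z$ is \emph{nonlinear} if it is nonempty and is not an affine subspace. Heath-Brown \cite[Thm.~2]{HB} discovered that a gap separates the nonlinear zero sets from the bound \eqref{Warning}. He proved that if $n>d$ and $Z$ is nonlinear, then
\begin{equation}\label{HBbounds}
N\ge 2q^{n-d}\ \text{ for } q\ge4, \qquad\text{and}\qquad N\ge \frac{q^{n-d+1}}{n-d+2}\ \text{ if the $f_i$ are forms}.
\end{equation}
He also pointed out that the congruences on which his proof rests cannot give a factor larger than $2$ in the first bound, because they are satisfied by a pair of parallel subspaces. Later, Leep and Petrik \cite[Thm.~1.4]{LP} extended the first bound to $q=3$ and showed that it is attained there. For forms they obtained
\begin{equation}\label{LPbounds}
N>\frac{q^{n-d+1}-1}{q-1}\cdot\frac{q}{n-d+2},\qquad\text{and}\qquad N\ge 2q^{n-d}+(q-2)q\ \text{ for } q\ge3 .
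\end{equation}
These seem to be the best bounds known for $q\ge 3$. The natural examples are much larger. The cylinder over the hyperbola $x_1x_2=1$ has $(q-1)q^{n-d}$ points, and Heath-Brown's homogeneous example, the cone over an elliptic quadric, has $(q-1+q^{-1})q^{n-d}$ points. So the problem is to find the true size of the gap, and first of all to decide whether it is a bounded factor or a factor of the order of $q$.

It turns out that the answer depends on whether $q$ is a prime. Define
\begin{equation}\label{kappa}
\kappa_q:=\begin{cases} q-1 & \text{ if } p=2,\\ (q-p+2)/2 & \text{ if } p>2.\end{cases}
\end{equation}
If $q$ is not a prime, then $q\ge p^2$, and so $\kappa_q>2q/5$ and $\kappa_q\ge 3$. Our first main result (Theorem~\ref{main}) is that
\begin{equation}\label{MainIneq}
N\ge \kappa_q\, q^{n-d}\quad\text{ if $q$ is not a prime, $n\ge d$ and $Z$ is nonlinear.}
\end{equation}
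There is no restriction on the size of $d$ or $n$ in terms of $q$. The hyperbola shows that \eqref{MainIneq} is sharp for even $q$. For odd $q$ it is within a factor of about $2$ of the truth, and we have not found the exact constant. By contrast, Heath-Brown's bound $2q^{n-d}$ is attained over every field of odd prime order (Example~\ref{primeexample}). For forms the distinction disappears, and we obtain a complete answer. Our second main result (Theorem~\ref{forms}) is that for every $q$,
\begin{equation}\label{FormIneq}
N\ge (q-1+q^{-1})\,q^{n-d}\quad\text{ if the $f_i$ are forms, $n\ge d$ and $Z$ is nonlinear.}
\end{equation}
This is sharp whenever $2\le d\le n-2$. Thus the cone over an elliptic quadric is extremal, and the loss of a factor of about $n-d+2$ in \eqref{HBbounds} and \eqref{LPbounds} is removed.

The paper is arranged as follows. Section~\ref{sec2} treats the case $n=d$, where \eqref{Warning} says nothing. We show that the number of zeros on a moving hyperplane is, modulo $p$, a constant minus the norm from $\Fq$ to $\FF_p$ of a polynomial of degree less than $p$. This is no restriction if $q=p$, but it is a severe one otherwise. In Section~\ref{sec3} we deduce \eqref{MainIneq} by a variance argument, and in Section~\ref{sec4} we prove \eqref{FormIneq} by induction on hyperplane sections. The last section contains applications to Reed--Muller codes and to a conjecture made in \cite{HB}.

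Two classical ideas are used in Section~\ref{sec2}. One is the multiplicativity of the Hasse invariant, familiar from Katz's congruence formula \cite{K}. The other is the method of St\"ohr and Voloch \cite{SV} for bounding the number of points of a plane curve. What we need of both is proved below.

\section{The Boundary Case}\label{sec2}

The notation \eqref{setup} and \eqref{kappa} is used throughout. We put
$$
e:=\frac{q-1}{p-1}=1+p+\dots+p^{h-1},
$$
so that $y\mapsto y^e$ is the norm map from $\Fq$ onto $\FF_p$. For a monomial $u$ and a polynomial $G$, we write $[u]\,G$ for the coefficient of $u$ in $G$. We shall often restrict a system to an affine subspace that meets $Z$. The polynomials that become zero are then discarded, and the total degree does not increase. We shall also use the theorem of Ax \cite{Ax} that
\begin{equation}\label{Ax}
N\equiv 0\pmod q\quad\text{ if } n>d.
\end{equation}

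\begin{lemma}\label{hasse}
Suppose $n=d$, and let $\ell$ be a nonzero linear form on $\Fq^n$. Then there are $\gamma\in\Fq$ and $P\in\Fq[T]$ with $\deg P\le p-1$ such that, as elements of $\Fq$,
$$
|\{x\in Z:\ell(x)=t\}|=\gamma-P(t)^e\quad\text{ for all } t\in\Fq .
$$
\end{lemma}

\begin{proof}
Put $f_0:=t-\ell$, and for $I\subseteq\{0,1,\dots,r\}$ let $f_I:=\prod_{i\in I}f_i$. The number in question is equal in $\Fq$ to
\begin{equation}\label{expand}
\sum_{x\in\Fq^n}\ \prod_{i=0}^r\left(1-f_i(x)^{q-1}\right)=\sum_I(-1)^{|I|}\sum_{x\in\Fq^n}f_I(x)^{q-1}.
\end{equation}
The sum of a monomial over $\Fq^n$ is $(-1)^n$ if all $n$ exponents are positive multiples of $q-1$, and is $0$ otherwise. Thus, with $M:=x_1\cdots x_n$, a monomial having a nonzero sum is either $M^{q-1}$ or has degree at least $(n+1)(q-1)$. Note that the homogeneous part of highest degree of $f_I$ does not depend on $t$.

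If $I$ is a proper subset, then $\deg f_I\le n$. So only the part of highest degree of $f_I^{q-1}$ can contribute to \eqref{expand}, and the contribution does not depend on $t$. The remaining term comes from $G:=f_0f_1\cdots f_r$, which has degree $n+1$. Here again the monomials of $G^{q-1}$ of degree $(n+1)(q-1)$ give a contribution independent of $t$. Hence \eqref{expand} equals
$$
\gamma-(-1)^{r+n}\,[M^{q-1}]\,G^{q-1}
$$
for some $\gamma\in\Fq$ independent of $t$.

Let $A:=[M^{p-1}]\,G^{p-1}$. We claim that
\begin{equation}\label{mult}
[M^{p^j-1}]\,G^{p^j-1}=A^{1+p+\dots+p^{j-1}}\quad\text{ for all } j\ge1 .
\end{equation}
For $j=1$ this is the definition. Write $G^{p^{j+1}-1}=G^{p-1}\big(G^{p^j-1}\big)^p$. A monomial of $G^{p-1}$ can contribute to the coefficient of $M^{p^{j+1}-1}$ only if all its exponents are congruent to $-1$ modulo $p$, that is, only if it is $M^{p-1}w^p$ for a monomial $w$. Since $\deg G^{p-1}=(n+1)(p-1)<n(p-1)+p$, we must have $w=1$. The coefficient is therefore $A\cdot\big([M^{p^j-1}]\,G^{p^j-1}\big)^p$, and \eqref{mult} follows by induction.

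Finally, $A=A(t)$ is a polynomial in $t$ of degree at most $p-1$, because $G$ is linear in $t$. Choose $\theta\in\Fq$ with $\theta^e=(-1)^{r+n}$. By \eqref{mult} with $j=h$, the polynomial $P:=\theta A$ has the required property.
\end{proof}

The auxiliary polynomial in the next proof is the one that the method of \cite{SV} attaches to the curve $y^{p-1}=P(T)$, suitably twisted.

\begin{lemma}\label{onevar}
Let $\gamma\in\Fq$, let $P\in\Fq[T]$ have degree at most $p-1$, and let $s$ be the number of $t\in\Fq$ with $P(t)^e\ne\gamma$. Then $s\le1$ or $s\ge\kappa_q$.
\end{lemma}

\begin{proof}
If $P$ is constant, then $s$ is $0$ or $q$. So assume that $P$ is not constant. If $p=2$, then $P$ is linear and $e=q-1$. Thus $P(t)^e$ takes the value $0$ once and the value $1$ elsewhere, and $s\in\{1,q-1,q\}$. If $p>2$ and $\gamma=0$, then $s\ge q-p+1\ge\kappa_q$. Now let $p>2$ and $\gamma\ne0$, and consider
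$$
W:=P\,(P^e-\gamma)+\gamma\,(T^q-T)\,P' .
$$
As $(e+1)(p-1)=q+p-2$, we have $\deg W\le q+p-2$. Since $e\equiv1\pmod p$,
$$
W'=2P'\,(P^e-\gamma)+\gamma\,(T^q-T)\,P''.
$$
So each of the $q-s$ elements $t\in\Fq$ with $P(t)^e=\gamma$ is a zero of both $W$ and $W'$.

\noindent
{\bf Case 1:} $W\ne0$.

Counting zeros with multiplicity gives $2(q-s)\le q+p-2$, that is, $s\ge\kappa_q$.

\noindent
{\bf Case 2:} $W=0$.

Let $\alpha\in\overline{\FF}_q$ be a root of $P$. Write $P=(T-\alpha)^jR$ with $R(\alpha)\ne0$ and $1\le j\le p-1$. Dividing the equation $W=0$ by $(T-\alpha)^{j-1}$, we get
$$
(T-\alpha)R\,(P^e-\gamma)+\gamma\,(T^q-T)\big(jR+(T-\alpha)R'\big)=0 .
$$
Putting $T=\alpha$ shows that $\alpha^q=\alpha$, and so $T^q-T=(T-\alpha)^q-(T-\alpha)$. Dividing once more by $T-\alpha$ and putting $T=\alpha$, we find that $-\gamma(1+j)R(\alpha)=0$. Hence $j=p-1$, and $\alpha$ is the only root of $P$. For $t\in\Fq\setminus\{\alpha\}$, the equation $W(t)=0$ now gives $P(t)^e=\gamma$. Thus $s\le1$.
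\end{proof}

\begin{theorem}\label{boundary}
If $n\ge d$, then $N\le1$ or $N\ge\kappa_q$.
\end{theorem}

\begin{proof}
By \eqref{Ax} we may assume that $n=d$. Suppose $2\le N<\kappa_q$, so that $N<q$. Say that a linear form $\ell$ \emph{isolates} $a\in Z$ if $\ell(b)\ne\ell(a)$ for all $b\in Z\setminus\{a\}$. Two distinct points are given the same value by a proportion $1/q$ of all linear forms. So the average number of points isolated by a linear form is at least
$$
N\left(1-\frac{N-1}{q}\right)=1+\frac{(N-1)(q-N)}{q}>1 .
$$
Hence some $\ell$, necessarily nonzero, isolates two points. Let $s$ be the number of $t\in\Fq$ for which $|\{x\in Z:\ell(x)=t\}|$ is not divisible by $p$. Then $2\le s\le N<\kappa_q$, and this contradicts Lemmas~\ref{hasse} and~\ref{onevar}.
\end{proof}

\begin{remark}\label{limit}
For odd $q$, Lemma~\ref{onevar} has little room for improvement. Let $a\in\Fq$ be a nonsquare, and let $\chi$ be the quadratic character of $\Fq$. The function $\big(1+\chi(t^2-a)\big)/2$ takes only the values $0$ and $1$, and its support has $(q-1)/2$ elements. It has the form $\gamma-P(t)^e$, with $P$ a scalar multiple of $(T^2-a)^{(p-1)/2}$. We do not know whether this function can arise from a system with exactly $(q-1)/2$ zeros when $q$ is not a prime.
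\end{remark}

\section{Warning's Inequality for Arbitrary Polynomials}\label{sec3}

We need two results of Heath-Brown \cite[Thm.~1 and Thm.~2(ii)]{HB}.

\begin{theorem}[Heath-Brown]\label{HBthm}
Suppose $n>d$.
\begin{enumerate}
\item[(i)] If $L_1$ and $L_2$ are parallel affine subspaces of $\Fq^n$ of dimension $d$, then $|Z\cap L_1|\equiv|Z\cap L_2|\pmod q$.
\item[(ii)] If $q\ge4$ and $Z$ is nonlinear, then $N\ge2q^{n-d}$.
\end{enumerate}
\end{theorem}

The following standard count will be used both here and in the next section.

\begin{lemma}\label{variance}
Let $U\subseteq\Fq^n$ and $k\ge1$. The average, over all linear maps $L:\Fq^n\to\Fq^k$, of
$$
\sum_{t\in\Fq^k}\Big(|U\cap L^{-1}(t)|-q^{-k}|U|\Big)^2
$$
is $(1-q^{-k})\,|U|$.
\end{lemma}

\begin{proof}
The sum is the number of pairs $(a,b)\in U\times U$ with $L(a)=L(b)$, minus $q^{-k}|U|^2$. The average number of such pairs is $|U|+q^{-k}|U|(|U|-1)$.
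\end{proof}

\begin{theorem}\label{main}
Suppose that $q$ is not a prime, $n\ge d$ and $Z\neq\emptyset$. Then either $Z$ is an affine subspace of dimension $n-d$, or
$$
N\ge\kappa_q\,q^{n-d}.
$$
If $q$ is even, this bound is attained for all $n\ge d\ge2$.
\end{theorem}

\begin{proof}
Let $k:=n-d$ and $\mu:=N/q^k$. By Theorem~\ref{boundary} we may assume that $k\ge1$. If $Z$ is an affine subspace, then by \eqref{Warning} either its dimension is $k$ or $\mu\ge q>\kappa_q$. So suppose that $Z$ is nonlinear and that $\mu<\kappa_q$. Then Theorem~\ref{HBthm}(ii) gives
$$
2\le\mu<q-1 .
$$
By Lemma~\ref{variance}, there is a linear map $L:\Fq^n\to\Fq^k$ such that the numbers $Y_t:=|Z\cap L^{-1}(t)|$, whose mean is $\mu$, satisfy
\begin{equation}\label{smallvar}
\sigma^2:=q^{-k}\sum_{t\in\Fq^k}(Y_t-\mu)^2<\mu .
\end{equation}
All the $Y_t$ are congruent modulo $q$ to one integer $m$ with $0\le m\le q-1$. Indeed, if $L$ is surjective, this is Theorem~\ref{HBthm}(i). If it is not, then every fibre is empty or has dimension greater than $d$, and \eqref{Ax} shows that $m=0$.

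Some $t$ has $Y_t\le\mu$, and for this $t$ we have $m=Y_t<\kappa_q$. If $m\ne0$, then $L^{-1}(t)$ has dimension $d$, and Theorem~\ref{boundary} applied to this fibre gives $m=1$. Thus $m\in\{0,1\}$. Now $(Y_t-m)(Y_t-m-q)\ge0$ for every $t$. Taking the mean over $t$, we obtain
$$
\sigma^2\ge(\mu-m)(m+q-\mu).
$$
For $m=0$ the right hand side is $\mu(q-\mu)>\mu$. For $m=1$ it is greater than $2(\mu-1)\ge\mu$. Both contradict \eqref{smallvar}, and the inequality is proved.

For the last assertion, take the system consisting of $x_1x_2-1$ and the $d-2$ coordinates $x_3,\dots,x_d$. It has exactly $(q-1)q^{n-d}$ zeros.
\end{proof}

The hypothesis on $q$ cannot be dropped, as the next example shows.

\begin{example}\label{primeexample}
Let $q=p$ be an odd prime, and let $n\ge d\ge p-1$. For a nonempty proper subset $B$ of $\FF_p$, put
$$
f:=1-\sum_{b\in B}\left(1-(x_1-b)^{p-1}\right)+x_2^{p-1}+\dots+x_{p-1}^{p-1}.
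$$
This polynomial has degree $p-1$. As a function it is the sum of the indicator function of $x_1\notin B$ and those of $x_i\ne0$ for $2\le i\le p-1$. There are only $p-1$ summands, so $f$ vanishes if and only if $x_1\in B$ and $x_2=\dots=x_{p-1}=0$. Together with the coordinates $x_i$ for $p\le i\le d$, it forms a system of total degree $d$ with exactly $|B|\,p^{n-d}$ zeros. For $|B|=2$, the zero set is nonlinear and $N=2p^{n-d}$.
\end{example}

\begin{remark}\label{summary}
Let $\nu(q)$ be the infimum of $N/q^{n-d}$ over all systems over $\Fq$ with $n>d$ and $Z$ nonlinear. Theorem~\ref{main} and Example~\ref{primeexample}, with the lower bounds of \cite{HB,LP} for odd primes, give
$$
\begin{array}{ll}
\nu(q)=2 & \text{if $q$ is an odd prime},\\[2pt]
\nu(q)=q-1 & \text{if $q\ge4$ is even},\\[2pt]
(q-p+2)/2\le\nu(q)\le q-1\quad & \text{if $q$ is odd and not a prime}.
\end{array}
$$
The remaining value $\nu(2)=3/2$ follows from classical facts about binary Reed--Muller codes, recalled in the proof of Theorem~\ref{forms} below.
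\end{remark}

\section{Warning's Inequality for Forms}\label{sec4}

Write $\PP^m$ for $\PP^m(\Fq)$, and let $\pi_j:=q^j+\dots+q+1$ be the number of points of $\PP^j$. For $1\le c<m$, call a subset $X$ of $\PP^m$ \emph{$c$-balanced} if
$$
|X\cap\Lambda|\equiv1\pmod q\quad\text{ for every subspace $\Lambda$ of $\PP^m$ of codimension at most $c$}.
$$
If $c\ge2$, then every hyperplane section of such a set is $(c-1)$-balanced. We recall the theorem of Bose and Burton \cite{BB}: a subset of $\PP^m$ meeting every subspace of codimension $c$ has at least $\pi_c$ points, and equality holds only for a subspace of dimension $c$. This applies in particular to $c$-balanced sets. Put
$$
b_c:=q^{c+1}+\pi_{c-1},\quad\text{ so that }\quad b_c=qb_{c-1}+1\ \text{ for } c\ge2 .
$$

The first lemma is known in the theory of projective divisible codes; see \cite[\S5]{Ku}. We include its short proof.

\begin{lemma}\label{base}
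A $1$-balanced set $X\subseteq\PP^m$ is a line or has at least $q^2+1$ points.
\end{lemma}

\begin{proof}
Write $|X|=jq+1$. By the theorem of Bose and Burton, $j\ge1$, and $X$ is a line if $j=1$. For a linear form $a$ on $\Fq^{m+1}$, possibly zero, let $Y(a)$ be the number of points of $X$ at which $a$ vanishes. Then $Y\equiv1\pmod q$, and so $(Y-1)(Y-q-1)\ge0$. The means of $Y$ and of $Y(Y-1)$ are $|X|/q$ and $|X|(|X|-1)/q^2$. Hence
$$
0\le j^2+\frac jq-(q+1)\Big(j+\frac1q\Big)+q+1=(j-1)\Big(j-q+\frac1q\Big).
$$
It follows that $j=1$ or $j\ge q$.
\end{proof}

The double count in Case~1 of the next proof is the counterpart, for lower bounds, of a lemma of Zanella \cite[Lemma~3.3]{Za}. See \cite[\S2]{DG} for that lemma and its use in an induction on hyperplane sections.

\begin{theorem}\label{balanced}
Let $q\ge3$. A $c$-balanced set $X\subseteq\PP^m$ is a subspace of dimension $c$ or has at least $b_c$ points.
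\end{theorem}

\begin{proof}
The case $c=1$ is Lemma~\ref{base}. Let $c\ge2$, and assume the result for $c-1$. Then every hyperplane section of $X$ is a subspace of dimension $c-1$ or has at least $b_{c-1}$ points.

\noindent
{\bf Case 1:} Every hyperplane section of $X$ has at least $b_{c-1}$ points.

Counting incidences between the points of $X$ and the hyperplanes, we find that $|X|\,\pi_{m-1}\ge b_{c-1}\pi_m$. As $\pi_m>q\pi_{m-1}$, this gives $|X|\ge qb_{c-1}+1=b_c$.

\noindent
{\bf Case 2:} Some hyperplane $H$ meets $X$ in a subspace $S$ of dimension $c-1$.

Choose coordinates so that $H$ is given by $x_0=0$, and regard $U:=X\setminus S$ as a subset of $\PP^m\setminus H=\Fq^m$. We have to show that $X$ is a subspace of dimension $c$ or that $|U|\ge q^{c+1}$.

Call a linear form $a$ in $x_1,\dots,x_m$ \emph{transversal} if it does not vanish identically on $S$. The proportion of transversal forms is $1-q^{-c}$. Fix such a form, and for $t\in\Fq$ let $n_t$ be the number of $u\in U$ with $a(u)=t$. The hyperplane $a=tx_0$ contains exactly $\pi_{c-2}$ points of $S$, and hence $n_t+\pi_{c-2}$ points of $X$. So for each $t$,
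$$
n_t=\pi_{c-1}-\pi_{c-2}=q^{c-1}\qquad\text{or}\qquad n_t\ge b_{c-1}-\pi_{c-2}=q^c .
$$
If the first alternative holds for all $t$, then $|X|=\pi_{c-1}+q^c=\pi_c$, and $X$ is a subspace of dimension $c$ by the theorem of Bose and Burton. If the second holds for all $t$, then $|U|\ge q^{c+1}$.

We may therefore assume that both alternatives occur, for every transversal form $a$. Then at least $q-1$ unordered pairs $\{t,t'\}$ satisfy $|n_t-n_{t'}|\ge q^c-q^{c-1}$. Thus
$$
\sum_{t\in\Fq}\Big(n_t-\frac{|U|}{q}\Big)^2=\frac1q\sum_{\{t,t'\}}(n_t-n_{t'})^2\ge\Big(1-\frac1q\Big)\left(q^c-q^{c-1}\right)^2 .
$$
By Lemma~\ref{variance} with $k=1$, the average of the left hand side over all linear forms is $(1-1/q)|U|$. Since $q\ge3$ and $c\ge2$, we conclude that
$$
|U|\ge(1-q^{-c})\left(q^c-q^{c-1}\right)^2=q^{c+1}\cdot q^{c-1}\,(1-q^{-c})\,(1-q^{-1})^2\ge q^{c+1}\cdot3\cdot\frac89\cdot\frac49 ,
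$$
which is greater than $q^{c+1}$.
\end{proof}

\begin{theorem}\label{forms}
Let $q$ be any prime power. Suppose that $f_1,\dots,f_r$ are forms and that $n\ge d$. Then either $Z$ is a linear subspace of dimension $n-d$, or
$$
N\ge(q-1+q^{-1})\,q^{n-d}.
$$
This bound is attained whenever $2\le d\le n-2$.
\end{theorem}

\begin{proof}
Let $X\subseteq\PP^{n-1}$ be the set of projective zeros, so that $N=1+(q-1)|X|$. If $n=d$, then $N=1$ or $N\ge q$. If $n=d+1$, then $|X|\equiv1\pmod q$ by \eqref{Ax}, and so $Z$ is a line or $N\ge q^2$. Hence we may assume that $c:=n-d-1\ge1$.

Suppose $q\ge3$. A subspace $\Lambda$ of $\PP^{n-1}$ of codimension at most $c$ comes from a vector subspace of dimension greater than $d$. By \eqref{Ax}, $q$ divides $1+(q-1)|X\cap\Lambda|$. Thus $X$ is $c$-balanced. By Theorem~\ref{balanced}, either $Z$ is a linear subspace of dimension $c+1=n-d$, or
$$
N\ge1+(q-1)b_c=(q-1)q^{c+1}+q^c=(q-1+q^{-1})\,q^{n-d}.
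$$

For $q=2$ the result is classical, and homogeneity is not needed. Here $Z$ is the support of $\prod_i(1+f_i)$, a word of the binary Reed--Muller code of order $d$ and length $2^n$. The minimum weight of this code is $2^{n-d}$, and the words of that weight are supported on affine subspaces \cite[Ch.~13]{MS}. Every nonzero weight less than $2^{n-d+1}$ has the form $2^{n-d+1}-2^i$ for an integer $i$; see \cite{BS}. So the next weight is at least $3\cdot2^{n-d-1}$, as required.

Finally, consider the system consisting of $x_1x_2+\Nm_2(x_3,x_4)$ and the $d-2$ coordinates $x_5,\dots,x_{d+2}$. As in \cite{HB}, the quadratic form has $q^3-q^2+q$ zeros in $\Fq^4$. Thus $N=(q^3-q^2+q)\,q^{n-d-2}$, which is equal to the bound.
\end{proof}

\section{Applications and Supplements}\label{sec5}

We first translate the two main results into statements about codes. We then use Theorem~\ref{main} over extensions of $\Fq$ to obtain a geometric result that holds for every $q$, prime or not.

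\subsection{Largest Weights of Reed--Muller Codes}
The Reed--Muller code $\RM_q(d,n)$ is obtained by evaluating the polynomials of degree at most $d$ at the points of $\Fq^n$. The projective Reed--Muller code $\PRM_q(d,m)$ is obtained by evaluating the forms of degree $d$ at fixed representatives of the points of $\PP^m$. The weight of a word is the length of the code minus the number of zeros. So Theorems~\ref{main} and~\ref{forms} give gaps at the top of the weight spectra. For even $d$, the ends of these gaps are attained.

\begin{corollary}\label{codes}
Let $d\ge2$ be even.
\begin{enumerate}
\item[(i)] If $q\ge4$ is even and $n\ge d$, then the three largest weights of $\RM_q(d,n)$ are
$$
q^n,\qquad q^n-q^{n-d},\qquad q^n-(q-1)q^{n-d}.
$$
\item[(ii)] If $q$ is arbitrary and $m>d$, then the two largest weights of $\PRM_q(d,m)$ are
$$
\pi_m-\pi_{m-d},\qquad \pi_m-q^{m-d+1}-\pi_{m-d-1}.
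$$
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{Warning}, a polynomial of degree less than $d$ has no zeros or at least $q^{n-d+1}$ zeros. Hence Theorem~\ref{main} shows that no other weight in (i) exceeds the last one listed. Theorem~\ref{forms} with $n=m+1$ shows the same in (ii). The constant $1$ gives the first weight in (i). The form $\Nm_d$ gives the second weight in (i) and the first in (ii). With $Q:=\Nm_2$, the last weights are given respectively by
$$
\Nm_{d/2}\big(x_1x_2-1,\ Q(x_3,x_4),\ \dots,\ Q(x_{d-1},x_d)\big)
$$
and
$$
\Nm_{d/2}\big(x_1x_2+Q(x_3,x_4),\ Q(x_5,x_6),\ \dots,\ Q(x_{d+1},x_{d+2})\big).
$$
Indeed, these polynomials have degree $d$, and they have the same zeros as the extremal systems in the proofs of Theorems~\ref{main} and~\ref{forms}.
\end{proof}

\subsection{A Conjecture of Heath-Brown}
For an algebraic set $V\subseteq\Aff^n$ defined over $\Fq$, let $V^*$ denote the union of all absolutely irreducible closed subvarieties of $V$ that are defined over $\Fq$. Note that $V^*(\Fq)=V(\Fq)$. The reduction process in the proof of \cite[Thm.~3]{HB} leads from $V$ to $V^*$, and we recall it in the following form.

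\begin{lemma}\label{core}
The set $V^*$ is a finite union of absolutely irreducible closed subvarieties defined over $\Fq$, and $V(\FF_{q^j})=V^*(\FF_{q^j})$ for all sufficiently large primes $j$.
\end{lemma}

\begin{proof}
Use induction on $\dim V$. Both assertions are compatible with finite unions, so we may assume that $V$ is irreducible over $\Fq$. If it is absolutely irreducible, then $V^*=V$. Otherwise it has $s\ge2$ geometric components, which the Frobenius map permutes cyclically. Their intersection $V_1$ is defined over $\Fq$ and is empty or of smaller dimension. An absolutely irreducible subvariety of $V$ defined over $\Fq$ lies in one component and hence in all of them, so $V^*=V_1^*$. In the same way, $V(\FF_{q^j})=V_1(\FF_{q^j})$ if $j$ is prime to $s$. Now apply the induction hypothesis to $V_1$.
\end{proof}

Let $V$ now be defined by $f_1,\dots,f_r$, and suppose that $Z\neq\emptyset$. Heath-Brown \cite[Cor.~1]{HB} showed that $\dim V^*\ge n-d$ when $q$ is large in terms of $n$ and $d$, and he conjectured that this holds for all $q$. For large $q$ he also obtained $\dim V^*\ge n-d+1$ in the nonlinear case, by appealing to the second bound in \eqref{HBbounds}, which concerns forms. The conjecture itself needs only \eqref{Warning} and Lemma~\ref{core}. Theorem~\ref{main} gives the stronger inequality too, for all $q$ and for arbitrary polynomials.

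\begin{theorem}\label{dimension}
Let $q$ be any prime power and let $n\ge d$. If $V^*$ is nonempty, then either $V^*$ is an affine subspace of dimension $n-d$, or $\dim V^*\ge n-d+1$.
\end{theorem}

\begin{proof}
Suppose $\dim V^*\le n-d$. By Lemma~\ref{core} and the estimate of Lang and Weil \cite{LW}, there is a constant $C$ such that
$$
0<|V(\FF_{q^j})|=|V^*(\FF_{q^j})|\le C\,q^{j(n-d)}
$$
for all large primes $j$. The order of $\FF_{q^j}$ is not a prime, and $\kappa_{q^j}>C$ for large $j$. So by Theorem~\ref{main}, $V^*(\FF_{q^j})$ is an affine subspace of $\FF_{q^j}^n$ of dimension $n-d$. Being stable under the Frobenius map of $\Fq$, this subspace is defined over $\Fq$. There are only finitely many such subspaces, and so one of them, say $L$, satisfies $V^*(\FF_{q^j})=L(\FF_{q^j})$ for infinitely many $j$.

By the estimate of Lang and Weil again, the points of an absolutely irreducible $\Fq$-variety over any infinite family of the fields $\FF_{q^j}$ are Zariski dense in it. Applying this to $L$ and to each component of $V^*$, we see that $V^*=L$.
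\end{proof}

\begin{remark}
The number and the degrees of the components of $V^*$ are bounded in terms of $n$ and $d$ by \cite[Thm.~3]{HB}. So Theorem~\ref{dimension} and \cite{LW} give $N\ge q^{n-d+1}\big(1-O_{n,d}(q^{-1/2})\big)$ for every nonlinear $Z$, over prime fields as well. In particular, systems with $N=2p^{n-d}$, such as those of Example~\ref{primeexample}, exist for only finitely many primes $p$ once $n$ and $d$ are fixed.
\end{remark}

\end{document}
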